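\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\f}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}

\title{Lorentzian foliations of spheres and circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sphere $\Sp^n$ carries a Lorentzian foliation if and only if $n\equiv 3 \pmod 4$ and $n\geq 7$. More generally, a closed simply connected manifold of dimension at least $8$ with a free circle action carries a Lorentzian flow exactly when it has two everywhere independent vector fields. The flows can be chosen to have positive entropy and leaf closures which are not manifolds. Thus simple connectivity does not force a Lorentzian foliation to be Riemannian, and Molino's structure theory fails for Lorentzian foliations even on spheres. The leaf spaces are assembled from smooth spacetimes glued along Misner-type horizons, and the Euler characteristic obstructing a Lorentzian metric is removed by surgery on the horizons.
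\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation is \textit{Lorentzian} if its local quotients carry Lorentzian metrics preserved by the holonomy. Caramello, Puel Martins and Costa e Silva \cite{CPC} proposed the leaf spaces of such foliations as a class of singular spacetimes that remain accessible to smooth methods. They developed a causality theory for them, continued in \cite{PCE}, and proved a singularity theorem which covers Lorentzian orbifolds. The scope of that program depends on two prior questions. Which manifolds carry Lorentzian foliations? And how far can these foliations be from the Riemannian ones, whose structure on closed manifolds is described by Molino's theory \cite{molino}?

The usual examples come from submersions onto spacetimes, from suspensions and locally homogeneous constructions, and from Riemannian foliations with a nowhere vanishing transverse vector field \cite[Section 4]{CPC}. Suspensions already show that leaf closures need not be manifolds. On closed $3$-manifolds, Boubel, Mounoud and Tarquini \cite{BMT} proved that a transversely complete Lorentzian foliation is, up to a finite cover, Riemannian or algebraic Anosov. They also found an incomplete example which is equicontinuous only on a dense proper open set.

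All the non-Riemannian examples on closed manifolds that we know of in the literature have infinite fundamental group, and one might expect this to be unavoidable. By D'Ambra's theorem \cite{dambra}, the isometry group of a closed simply connected analytic Lorentzian manifold is compact, so it preserves a Riemannian metric. Riemannian foliations of simply connected manifolds are themselves strongly constrained \cite{ghys}, and on spheres they have been classified \cite{LW}. The most familiar of them, the Hopf fibrations, are never Lorentzian, since their bases have nonzero Euler characteristic.

Our first result settles the existence problem for spheres. As in \cite{CPC}, the leaves of a Lorentzian foliation have positive dimension and codimension at least two.

\begin{thmx}\label{thmA}
The sphere $\Sp^n$ carries a Lorentzian foliation if and only if $n\equiv 3\pmod 4$ and $n\geq 7$.
\end{thmx}

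The foliations we construct are \textit{Lorentzian flows}: they are one-dimensional, orientable and transversely time-orientable. A Lorentzian flow provides two everywhere independent vector fields, one tangent to the leaves and one transversely timelike. Theorem \ref{thmA} follows from a general statement about circle bundles, according to which this homotopical condition is often the only one.

\begin{thmx}\label{thmB}
Let $M$ be a closed connected $n$-manifold with a free circle action.
\begin{itemize}
\item[i)] If $n\geq 7$ and $\chi(M/\Sp^1)$ is divisible by $4$, then $M$ carries a Lorentzian flow. It can be chosen to agree with the orbit foliation outside any given neighborhood of one orbit.
\item[ii)] If $n\geq 8$ and $M$ is simply connected, then $M$ carries a Lorentzian flow if and only if it has two everywhere independent vector fields. This condition is automatic unless $n\equiv 1\pmod 4$.
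\end{itemize}
\end{thmx}

For instance, the Hopf fibration $\Sp^7\to\CP^3$ becomes Lorentzian after a change in an arbitrarily thin tube around one fiber. The construction is flexible enough to allow complicated dynamics as well.

\begin{thmx}\label{thmC}
The Lorentzian flows in Theorems \ref{thmA} and \ref{thmB} can be chosen so that an open dense set is filled by closed leaves, while on some compact saturated set the flow is the suspension of the full shift on two symbols. In particular, they have positive topological entropy, they have leaf closures which are not manifolds, and they admit no transverse Riemannian metric.
\end{thmx}

The general plan, cutting a manifold into fibered pieces, goes back to Lawson's foliations of spheres \cite{lawson}. Here the pieces are circle bundles, and they are joined four at a time by a \textit{saddle block}. Transversely, this block is a twisted version of the non-Hausdorff extension of Misner spacetime \cite[Section 5.8]{HE}; it displays in any dimension the partial equicontinuity discovered in \cite{BMT}. The metric extends over a piece when its base has Euler characteristic zero. The main new observation is that one can add handles to the horizons of a saddle block without changing the ambient manifold, and that this changes the Euler characteristics of exactly two adjacent bases. This removes the obstruction modulo $4$. The remaining residue is removed by means of manifolds with two free circle actions whose quotients have different Euler characteristics.

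The paper is organized as follows. Section \ref{sec:prelim} contains the conventions, the necessary conditions and a lemma on circle bundles. Section \ref{sec:blocks} introduces the blocks and the gluing procedure, and Section \ref{sec:balance} describes the surgery on horizons. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:main}, and Theorem \ref{thmC} in Section \ref{sec:chaos}.

\section{Preliminaries}\label{sec:prelim}

All manifolds, foliations and tensors are $C^\infty$. We write $\Sp^1=\R/\Z$, so angular coordinates have period $1$, and $D^k$ is the closed $k$-disc.

\subsection{Lorentzian foliations and flows}

Let $\f$ be a foliation of codimension $q$ on an $n$-manifold, with $2\leq q<n$. A \textit{transverse Lorentzian metric} is a symmetric $2$-tensor $g_\intercal$ which is locally the pullback of a Lorentzian metric by a submersion defining $\f$. The pair $(\f,g_\intercal)$ is a \textit{Lorentzian foliation}. It is \textit{transversely time-orientable} if some vector field $T$ satisfies $g_\intercal(T,T)<0$ everywhere.

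By a \textit{flow} we mean an orientable one-dimensional foliation, tangent to the boundary if there is one. A \textit{Lorentzian flow} is a flow with a transversely time-orientable transverse Lorentzian metric. A flow is \textit{fibered} if its leaves are the fibers of a circle bundle, and its leaf space is then called its \textit{base}. An orbit foliation of a free circle action is fibered.

We shall use Hopf's theorem in the following form. Let $B$ be a compact connected manifold with $\chi(B)=0$. If a nowhere vanishing vector field is given near $\partial B$, and along $\partial B$ it is homotopic to the outward normal through nowhere vanishing fields, then it extends to $B$ without zeros.

\subsection{Topological restrictions}

\begin{proposition}\label{prop:necessary}
If $\Sp^n$ carries a Lorentzian foliation, then $n\equiv 3\pmod 4$ and $n\neq 3$.
\end{proposition}

\begin{proof}
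The normal bundle contains a timelike line bundle, so $T\Sp^n$ is a sum of three subbundles of positive ranks $n-q$, $q-1$ and $1$. In particular $n\geq 3$, and line bundles on $\Sp^n$ are trivial. Put $k=\min\{n-q,q-1\}<n/2$. If $k=1$ we obtain two independent vector fields. The same holds if $k\geq 2$, since a sphere with a field of $k$-planes, $2k\leq n$, has $k$ independent vector fields. Two independent vector fields exist on $\Sp^n$ only if $n\equiv 3\pmod 4$. (See \cite[\S 27]{steenrod} for both facts.)

Suppose that $n=3$, so that $q=2$. Everything is orientable. The transverse area form is a closed $2$-form, so the foliation is generated by a nowhere vanishing, volume-preserving vector field $X$. Either of the two lightlike foliations of the local quotients pulls back to a codimension one foliation of $\Sp^3$ tangent to $X$. By Novikov's theorem \cite{novikov} it has a Reeb component. The interior of this component is $X$-invariant and fibers over a circle, with the planar leaves as fibers. Poincar\'e recurrence therefore gives an orbit of $X$ which is recurrent within one of these planes. By the Poincar\'e--Bendixson theory the orbit is periodic and encloses a zero of $X$, a contradiction.
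\end{proof}

\begin{proposition}\label{prop:parity}
Let $M$ be a closed orientable $n$-manifold with a free circle action, and let $B=M/\Sp^1$. If $n\not\equiv 1\pmod 4$, or if $M$ has two everywhere independent vector fields, then $\chi(B)$ is even.
\end{proposition}

\begin{proof}
The manifold $B$ is orientable, so $\chi(B)$ is even unless $\dim B=4k$. In that case let $r_j$ be the rank of the map $H^j(B;\R)\to H^{j+2}(B;\R)$ given by multiplication by the Euler class. Poincar\'e duality gives $r_j=r_{4k-2-j}$, and $r_{2k-1}$ is the rank of a skew-symmetric form. Hence $\sum r_j$ is even, and the Gysin sequence yields
$$\sum_j b_{2j}(M)=\sum_j b_j(B)-\sum_j r_j\equiv\chi(B)\pmod 2 .$$
By a theorem of Atiyah \cite{atiyah}, the left-hand side is even for every closed oriented $(4k+1)$-manifold with two independent vector fields.
\end{proof}

\subsection{Circle bundles over connected sums}

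Let $E\to Y$ and $E'\to Y'$ be principal circle bundles over closed connected $d$-manifolds. Their \textit{fiber sum} is obtained by deleting the interior of an invariant tube $\Sp^1\times D^d$ from each and identifying the boundaries. It is a principal circle bundle over $Y\#Y'$. When $E'$ is trivial, it is the pullback of $E$ by the collapsing map $Y\#Y'\to Y$.

The descriptions of fiber sums in the next proof are of the kind given by Duan \cite{duan} and by Galaz-Garc\'{\i}a and Reiser \cite{GR}.

\begin{lemma}[Two actions lemma]\label{lem:twoactions}
Let $\hY\to Y$ be a principal circle bundle over a closed connected manifold of even dimension $d\geq 6$, whose fibers are null-homotopic in $\hY$. Let $\hY_1$ be its pullback to
$$Y_1=Y\#(\Sp^2\times\Sp^{d-2})\#(\Sp^4\times\Sp^{d-4}).$$
Then $\hY_1$ has a second free circle action, whose quotient $Y_2$ satisfies $\chi(Y_2)=\chi(Y_1)-2$.
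\end{lemma}

\begin{proof}
Write $\Pi_j=\Sp^j\times\Sp^{d+1-j}$. Let $E$ be any principal circle bundle over a closed connected $d$-manifold with null-homotopic fibers. A fiber is then isotopic to an unknotted circle in a ball. As $\pi_1(\mathrm{SO}(d))=\Z_2$, there is $\varepsilon\in\{0,1\}$ such that its invariant framing becomes the standard one after $\varepsilon$ full twists in a coordinate plane. With the standard framing, the complement of the tube is $E\#(D^2\times\Sp^{d-1})$. Consequently the fiber sum of $E$ and $E'$ is $E\#E''$, where $E''$ results from surgery on a fiber of $E'$, with its invariant framing twisted $\varepsilon$ times. By general position, the fibers of the fiber sum are again null-homotopic. We need two cases.

(1) Let $E'=\Sp^1\times G$, where $G=\Sp^j\times\Sp^{d-j}$ and $2\leq j\leq d-2$. The rotations of a coordinate plane of $D^d\subset G$ extend to $G$, so the twist has no effect. Thus $E''=\partial(D^2\times G_0)$, where $G_0$ is $G$ minus an open disc. Now $G_0$ is a disc with two handles, of indices $j$ and $d-j$, attached along trivially framed unknotted spheres. In $D^2\times G_0$ these spheres can be placed over distinct points of $D^2$, and then they lie in disjoint balls of the boundary. Hence $D^2\times G_0$ is the boundary connected sum of $\Sp^j\times D^{d+2-j}$ and $\Sp^{d-j}\times D^{j+2}$, and
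$$E''=\Pi_j\#\Pi_{j+1}.$$

(2) Let $E'=\Pi_5=\Sp^5\times\Sp^{d-4}$. The circle acts by the Hopf action on $\Sp^5$, and on $\Sp^{d-4}$ either trivially or by rotating one coordinate plane. In both cases the quotient is an $\Sp^{d-4}$-bundle over $\CP^2$, with Euler characteristic $6$. The two actions share an orbit over a fixed point of the rotation, and its two invariant framings differ by one twist. We choose the action for which the surgery uses the standard framing. Then
$$E''=\Pi_5\#\Pi_2 .$$

Applying (1) with $j=2$ and $j=4$ gives $\hY_1\cong\hY\#\Pi_2\#\Pi_3\#\Pi_4\#\Pi_5$. We obtain the same manifold from $\hY$ by applying (1) with $j=3$ and then (2). (Each $\Pi_j$ has an orientation-reversing diffeomorphism, so the connected sums are unambiguous.) The second quotient has Euler characteristic $\chi(Y)-2+4$, whereas $\chi(Y_1)=\chi(Y)+4$.
\end{proof}

\section{Gluing circle bundles along horizons}\label{sec:blocks}

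\subsection{Blocks and balanced flows}

\begin{definition}[Blocks]\label{def:block}
A \textit{block} is a compact manifold with a Lorentzian flow which is fibered near the boundary and satisfies the following condition. Along the base $H$ of each boundary component, some timelike vector field is homotopic, through nowhere vanishing fields, to a field tangent to $H$.
\end{definition}

A nowhere vanishing field tangent to $H$ is homotopic to both normal fields. Hence in a block \textit{every} timelike field along $H$, future- or past-directed, is homotopic to both normal fields. Note also that $\chi(H)=0$.

\begin{definition}[Balanced flows]\label{def:balanced}
A \textit{block flow} on a compact manifold $M$ is a flow together with finitely many disjoint saturated blocks of codimension zero in the interior of $M$, such that the flow is fibered on the closure of their complement. The connected components of this closure are the \textit{pieces}. The \textit{defect} of a piece is the Euler characteristic of its base. A block flow is \textit{balanced} if all defects vanish.
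\end{definition}

\begin{proposition}\label{prop:glue}
A balanced flow on a closed manifold is a Lorentzian flow, for a transverse metric which extends the metrics of the blocks.
\end{proposition}

\begin{proof}
Fix a transverse time-orientation on each block, and let $B$ be the base of a piece. The flow is fibered on both sides of each boundary component of the piece. Extending the metrics of the adjacent blocks slightly, we obtain a time-oriented Lorentzian metric $g$ near $\partial B$. Choose a unit future-directed timelike field $T$ there. Then
$$h=g+2\,g(T,\cdot)\otimes g(T,\cdot)$$
is a Riemannian metric near $\partial B$, with $h(T,T)=1$.

Since $\chi(B)=0$ and $T$ is homotopic to the outward normal, $T$ extends to $B$ without zeros. Extend $h$ to a Riemannian metric on $B$ for which $T$ has unit length. The metric $h-2\,h(T,\cdot)\otimes h(T,\cdot)$ is Lorentzian, is time-oriented by $T$, and equals $g$ near $\partial B$. Pull it back to the piece, and do the same for all pieces.
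\end{proof}

\begin{remark}\label{rmk:union}
Suppose that two manifolds with balanced flows are glued along one boundary component by a diffeomorphism preserving the leaves, and that the base of this component has Euler characteristic zero. Using collars in which the circle bundles are products, we get a smooth foliation of the union. It is orientable, because the orientation of the leaves can be reversed on one side. The two pieces that meet merge into one of defect zero, so the resulting flow is balanced. We shall use this without further comment.
\end{remark}

\subsection{Saddle blocks}\label{subsec:saddle}

Fix a principal circle bundle $\hY\to Y$ over a closed connected manifold, and let $\partial_\theta$ generate the action. For a rational number $r$, the \textit{flow of slope $r$} on $\hY\times\Sp^1$ is the one tangent to
$$\partial_\varphi-r\,\partial_\theta ,$$
where $\varphi$ is the coordinate of the second factor. Its leaves are the orbits of a circle subgroup of the torus $\T^2$, which acts freely on $\hY\times\Sp^1$. Thus it is fibered. The field $\partial_\theta$ projects to a nowhere vanishing field on its base, which therefore has Euler characteristic zero. Observe that \textit{the flow of slope $0$ does not depend on the circle action on $\hY$}.

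Let
$$P=\{(x,y,z)\in\Sp^2 : |xy|\leq 1/4\}.$$
The function $xy$ on the unit sphere has two saddles, at the poles, and four extrema, where $|xy|=1/2$. So $P$ is a sphere with four holes. Choose angular coordinates $\varphi_1,\dots,\varphi_4$ near its boundary circles, compatible with the boundary orientation.

\begin{proposition}[Saddle blocks]\label{prop:saddle}
Given rational numbers $a_1,\dots,a_4$ with sum zero, $\hY\times P$ is a block for a flow which has slope $a_i$ on the $i$-th boundary component. Over any subset $D\subset Y$ where $\hY$ is trivialized, the flow is the product of the points of $D$ with a flow on $\Sp^1\times P$ that does not depend on the bundle $\hY\to Y$.
\end{proposition}

\begin{proof}
Since $\sum a_i=0$, there is a closed $1$-form $\eta$ on $P$ which near the $i$-th boundary circle equals
$$a_i\,d\varphi_i-\tfrac12\,d\log|x/y| .$$
Choose a connection form $\alpha$ on $\hY$, with $\alpha(\partial_\theta)=1$, and a Riemannian metric $g_Y$ on $Y$. Put $\beta=\alpha+\eta$ and
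\begin{equation}\label{eq:metric}
\omega_+=dx+x\beta,\qquad \omega_-=dy-y\beta,\qquad g_\intercal=\omega_+\,\omega_-+g_Y ,
\end{equation}
where juxtaposition denotes the symmetric product.

Locally $\beta=d\tau+A$, where $A$ is a $1$-form on $Y$ and $\tau$ is the sum of a fiber coordinate of $\hY$ and a primitive of $\eta$. With $u=e^{\tau}x$ and $v=e^{-\tau}y$ we have
\begin{equation}\label{eq:local}
g_\intercal=(du+uA)(dv-vA)+g_Y ,
\end{equation}
and the right-hand side is a Lorentzian metric on an open subset of $\R^2\times Y$. Moreover,
$$du\wedge dv=dx\wedge dy+d\tau\wedge d(xy).$$
On $P$ the form $d(xy)$ vanishes only at the poles, where $dx\wedge dy\neq 0$. Hence the local map to $\R^2\times Y$ is a submersion, and $g_\intercal$ is a transverse Lorentzian metric for a one-dimensional foliation.

The leaves lie in the fibers $\Sp^1\times P$ over $Y$. There they are tangent to the kernel of $\omega_+\wedge\omega_-$, with $\beta=d\theta+\eta$. This shows that they are orientable, and it proves the last assertion. The global $1$-form $\omega_+-\omega_-$ is timelike and gives a transverse time-orientation.

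Where $w:=xy\neq 0$, put $\gamma=\beta+\frac12 d\log|x/y|$. Then $\omega_+/x=dw/2w+\gamma$ and $\omega_-/y=dw/2w-\gamma$, so
\begin{equation}\label{eq:misner}
g_\intercal=\frac{dw^2}{4w}-w\,\gamma^2+g_Y .
\end{equation}
Near the $i$-th boundary component $\gamma=\alpha+a_i\,d\varphi_i$, so on each level of $w$ the flow has slope $a_i$. If $w>0$, the projection of $\partial_\theta$ to the base is timelike and tangent to the boundary. If $w<0$, the normal field $\partial_w$ is timelike, and it is linearly homotopic to that projection. This verifies Definition \ref{def:block}.
\end{proof}

\begin{remark}\label{rmk:misner}
The leaves with $xy\neq 0$ are closed, since $\gamma$ has rational periods on the tori containing them. The hypersurfaces $x=0$ and $y=0$ are the \textit{horizons}. They cross along two copies of $\hY$, where the leaves are circles whose holonomy is a boost. If $Y$ is a point, \eqref{eq:local} describes the Minkowski plane modulo a boost, as in the suspension considered in \cite[Section 4]{CPC}, and \eqref{eq:misner} describes its four Misner quadrants. The two hemispheres of $P$ have opposite effects on the leaves, like the two halves of Wilson's plug \cite{wilson}.
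\end{remark}

\begin{example}[Caps]\label{exe:caps}
For a nonzero integer $b$, the field $\partial_\theta-b\,\partial_\varphi$ generates a free circle action on $\hY\times D^2$, where $\varphi$ is the polar angle. We call this fibered flow a \textit{cap}. It has slope $1/b$ on the boundary. Its base is a disc bundle over $Y$, so its defect is $\chi(Y)$. A cap can be attached to any boundary component of a saddle block whose slope is the reciprocal of an integer.
\end{example}

\section{Surgery on the horizons}\label{sec:balance}

We keep the bundle $\hY\to Y$ of the previous subsection, and put $d=\dim Y$. If $d\geq 4$ is even, then for each even integer $c$ there is a closed connected hypersurface
$$G_c\subset\R^{d+1}\quad\text{with}\quad\chi(G_c)=2+c ,$$
namely a sphere or a connected sum of copies of $\Sp^2\times\Sp^{d-2}$ or of $\Sp^1\times\Sp^{d-1}$. Taking the connected sum with $G_c$ adds $c$ to the Euler characteristic.

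Consider a saddle block with caps attached to two or three of its boundary components, and with collars of constant slope attached to the others. We call this a \textit{capped block}. It is a block flow on $\hY\times\Sp^1\times[0,1]$ in the first case and on $\hY\times D^2$ in the second. The collars have defect zero and the caps have defect $\chi(Y)$. The next lemma is the key to the construction.

\begin{lemma}[Horizon surgery lemma]\label{lem:surgery}
Suppose that $d\geq 4$ is even, and assign an even integer $c_{ij}=c_{ji}$ to each pair of distinct caps of a capped block. Then the same manifold carries another block flow, unchanged near the boundary, whose pieces correspond to the old ones and have the following defects: zero for the collars, and $\chi(Y)+\sum_{j\neq i}c_{ij}$ for the $i$-th cap.
\end{lemma}

\begin{proof}
Choose disjoint closed discs in $Y$, one for each pair of caps. We shall modify the flow only over these discs, so they can be treated independently. Let $D$ be the disc of the pair $\{i,j\}$, put $c=c_{ij}$, and trivialize $\hY$ near $D$.

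The union of $P$ with the discs of the $i$-th and $j$-th caps is an annulus. Therefore the part over $D$ of the saddle block and these two caps is $D\times[0,1]\times\T^2$. The flow there is the product of the points of $D$ with a fixed flow $\f_0$ on $[0,1]\times\T^2$. Adding small collars from the two other pieces, we obtain a saturated region
$$D\times[-1,2]\times\T^2 .$$
Over $D\times[-1,0]$ the leaves are the orbits of a fixed circle subgroup $K_-\subset\T^2$. Over $D\times[1,2]$ they are the orbits of a fixed circle subgroup $K_+$.

Let $D'\subset D\times(-1,2)$ be an embedded connected sum of the hypersurface $D\times\{1/2\}$ with a small copy of $G_c$. There is a bicollar
$$e\colon D'\times[0,1]\longrightarrow D\times(-1,2)$$
which is the inclusion near $\partial D\times[0,1]$: take a thin bicollar of $D'$ and stretch the interval $[-1,2]$. Since $D'$ is connected, the closure of the complement of its image in $D\times[-1,2]$ has exactly two components $C_-$ and $C_+$.

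Define a new flow on $D\times[-1,2]\times\T^2$ as follows. On $C_\pm\times\T^2$ take the orbits of $K_\pm$. On the rest, identified by $e$ with $D'\times[0,1]\times\T^2$, take the product of the points of $D'$ with $\f_0$. These fit together smoothly, because near its two ends $\f_0$ is given by $K_-$ and $K_+$. The new flow agrees with the old one near the boundary of the region, orientations included.

The part $D\times\Sp^1\times P$ of the saddle block has been replaced by $D'\times\Sp^1\times P$. The result is $\hY'\times P$, where $\hY'$ is the pullback of $\hY$ to $Y\#G_c$. By the last assertion of Proposition \ref{prop:saddle}, the flow on it is again that of a saddle block, and we give it a corresponding metric \eqref{eq:metric}.

In the bases of the $i$-th and $j$-th caps, $D\times D^2$ has been replaced by $D'\times D^2$. Their defects therefore increase by $c$. In the bases of the two other pieces, $D\times[-1,0]\times\Sp^1$ and $D\times[1,2]\times\Sp^1$ have been replaced by $C_-\times\Sp^1$ and $C_+\times\Sp^1$, attached along the same sets. All four have Euler characteristic zero, so these defects do not change. All four pieces remain connected.
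\end{proof}

\begin{proposition}\label{prop:fill}
Suppose that $\chi(Y)=0$, or that $d\geq 4$ is even.
\begin{itemize}
\item[a)] If $\chi(Y)$ is even, then $\hY\times\Sp^1\times[0,1]$ has a balanced flow with any prescribed rational slopes on its two boundary components.
\item[b)] If $\chi(Y)$ is divisible by $4$, then $\hY\times D^2$ has a balanced flow with any prescribed rational slope on its boundary.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Given a rational $r$ and a nonzero integer $b$, take the saddle block with
$$(a_1,a_2,a_3,a_4)=\Big(r,\;-r-\frac1b,\;\frac1{2b},\;\frac1{2b}\Big)$$
and cap the last two boundary components. The two boundary circles of an annulus are oppositely oriented, so in a common angular coordinate the two remaining slopes are $r$ and $r+1/b$. If $\chi(Y)=0$, this capped block is already balanced. Otherwise apply Lemma \ref{lem:surgery} with $c_{34}=-\chi(Y)$. Any two rational numbers are joined by finitely many steps of the form $1/b$, and we stack the corresponding flows.

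(b) Take $(a_1,a_2,a_3,a_4)=(1,1,-1,-1)$ and cap the last three components. If $\chi(Y)\neq 0$, apply Lemma \ref{lem:surgery} with the even integers
$$c_{23}=c_{24}=c_{34}=-\chi(Y)/2 .$$
Each cap belongs to two pairs, so all defects become zero. Finally, adjust the boundary slope by attaching a flow given by (a).
\end{proof}

\section{The existence theorems}\label{sec:main}

\begin{theorem}\label{teo:balanced}
Let $M\to B$ be a principal circle bundle over a closed connected manifold of dimension $q$. Then $M$ carries a balanced flow in each of the following cases.
\begin{itemize}
\item[1)] $q\geq 6$ and $\chi(B)\equiv 0\pmod 4$. Here the flow can be chosen to agree with the fibration outside any given neighborhood of one fiber.
\item[2)] $q\geq 8$, $\chi(B)\equiv 2\pmod 4$, and the fibers are null-homotopic in $M$.
\end{itemize}
\end{theorem}

\begin{proof}
If $q$ is odd, then $\chi(B)=0$ and the fibration itself is balanced. So let $q$ be even and put $d=q-2$. In both cases we shall find a closed connected submanifold of $B$, of codimension $2$, with the same Euler characteristic as $B$. The complement of an open tubular neighborhood of it is connected and has Euler characteristic zero. We keep the fibration over this complement, and it remains to fill in the rest of $M$ with a balanced flow.

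\smallskip
(1) Inside a small ball of $B$, take a closed connected hypersurface $Y$ of a hyperplane, with $\chi(Y)=\chi(B)$. The preimage of its tubular neighborhood is $\hY\times D^2$, where $\hY=Y\times\Sp^1$. After the change of coordinates $(\theta,\zeta)\mapsto(\theta,e^{-2\pi i\theta}\zeta)$ of $\Sp^1\times D^2$, the fibration has slope $1$ on the boundary. Proposition \ref{prop:fill}(b) provides the filling.

\smallskip
(2) Let $L\to B$ be the associated complex line bundle and $\mathrm{e}\in H^2(B;\Z)$ its Euler class. The map $\pi_2(B)\to\pi_1(\Sp^1)$ is onto, so there is an embedded $2$-sphere $S\subset B$ on which $L$ has degree $1$. Real vector bundles of rank at least $3$ over $S$ are determined by their rank and $w_2$. Hence the normal bundle of $S$ splits as $L^{2}|_S\oplus\xi$ for some bundle $\xi$. The projection to the first summand defines a section of $L^2$ near $S$, which vanishes on $S$ and is transverse to the zero section. Extend it to a transverse section over $B$, and join the components of its zero set by tubes, avoiding $S$ and respecting the coorientations. We obtain a closed connected cooriented submanifold $Y\supset S$ dual to $2\mathrm{e}$.

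The normal bundle of any cooriented submanifold dual to $2\mathrm{e}$ has Euler class the restriction of $2\mathrm{e}$, so it is isomorphic to the restriction of $L^2$. Its Stiefel--Whitney classes vanish, and $Y$ is null-homologous modulo $2$. Therefore
$$\chi(Y)\equiv\langle w_d(B),[Y]\rangle=0\pmod 2 .$$
Connected sums with submanifolds $G_c$ lying in small balls do not change the dual class. We may thus assume that $\chi(Y)=\chi(B)-4$. In the same way we form
$$Y_1=Y\#(\Sp^2\times\Sp^{d-2})\#(\Sp^4\times\Sp^{d-4})\subset B,\qquad \chi(Y_1)=\chi(B).$$
Let $\hY$ and $\hY_1$ be the preimages of $Y$ and $Y_1$ in $M$. The fibers are null-homotopic in $\hY$, because $\hY$ contains the $3$-sphere over $S$. Since the sums were made inside a ball, $\hY_1$ is the pullback of $\hY$. By Lemma \ref{lem:twoactions}, $\hY_1$ has a second free circle action, whose quotient $Y_2$ satisfies
$$\chi(Y_2)=\chi(B)-2\equiv 0\pmod 4 .$$

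The normal bundle of $Y_1$ is $L^2|_{Y_1}$. So the preimage of its tubular neighborhood is $\hY_1\times D^2$, with the circle rotating $D^2$ at weight $\pm 2$. On the boundary the fibration has slope $\pm1/2$. Split $D^2$ into an outer annulus and an inner disc. Over the annulus, Proposition \ref{prop:fill}(a) for $\hY_1\to Y_1$ gives a balanced flow with slope $\pm1/2$ outside and slope $0$ inside. The flow of slope $0$ is the same for the two actions on $\hY_1$. We can therefore fill in over the inner disc by Proposition \ref{prop:fill}(b) for $\hY_1\to Y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Item (i) follows from Theorem \ref{teo:balanced}(1) and Proposition \ref{prop:glue}. For (ii), we have noted that a Lorentzian flow gives two independent vector fields. Conversely, if there are two such fields, or if $n\not\equiv1\pmod 4$, then $\chi(M/\Sp^1)$ is even by Proposition \ref{prop:parity}. It vanishes when $n=8$. Thus one of the two cases of Theorem \ref{teo:balanced} applies, and we conclude by Proposition \ref{prop:glue}.
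\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The condition is necessary by Proposition \ref{prop:necessary}. For the converse use the Hopf action. Theorem \ref{thmB}(i) applies to $\Sp^7$, since $\chi(\CP^3)=4$, and Theorem \ref{thmB}(ii) applies to $\Sp^{4k+3}$ for all $k\geq 2$.
\end{proof}

\begin{example}[The $7$-sphere]
Take $Y=\Sp^2\times\Sp^2$ in a ball of $\CP^3$, and replace the Hopf fibration over $Y\times D^2$ by a saddle block with three caps. The four pieces have defects $0,4,4,4$. Three surgeries with $G_{-2}=\Sp^1\times\Sp^3$ change them as follows:
$$(0,4,4,4)\longrightarrow(0,2,2,4)\longrightarrow(0,0,2,2)\longrightarrow(0,0,0,0).$$
The leaf space of the resulting Lorentzian flow consists of four smooth $6$-dimensional spacetimes and the horizons between them. The horizons cross along two copies of $(\Sp^2\times\Sp^2)\#\,3(\Sp^1\times\Sp^3)$.
\end{example}

\begin{remark}
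\textit{No Lorentzian flow on a sphere is Riemannian}, so the existence criterion of \cite[Section 4]{CPC} cannot produce one. Indeed, a Riemannian flow on a closed simply connected manifold is generated by a nowhere vanishing Killing field $X$ of some Riemannian metric \cite{ghys,molino}. The torus closure of its flow preserves $g_\intercal$, and hence a unit vector field $Z$ spanning the negative eigenspace of $g_\intercal$. Approximate $X$ by the generator of a circle in this torus. Then $Z$ descends to a nowhere vanishing field on the orbifold $\Sp^n/\Sp^1$, which has the rational cohomology of $\CP^{(n-1)/2}$. This contradicts the Lefschetz fixed point theorem.
\end{remark}

\section{Chaotic Lorentzian flows}\label{sec:chaos}

To prove Theorem \ref{thmC} we need a second kind of block. We obtain it by doubling an isolating block, in the sense of Conley and Easton \cite{CE}, of an affine horseshoe whose branches are Minkowski isometries.

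\begin{lemma}\label{lem:horseshoe}
There is a compact $3$-manifold $N$, diffeomorphic to the exterior of a link in $\Sp^1\times D^2$, with a Lorentzian flow such that:
\begin{itemize}
\item[i)] the flow is fibered near $\partial N$, and an open dense set is filled by closed leaves;
\item[ii)] on a compact saturated set the flow is the suspension of the full shift on two symbols.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I=[-3,3]$ and $J_\pm=\pm[1,2]$. The maps $\ell_\pm(u)=6u\mp9$ send $J_\pm$ onto $I$. Choose an even smooth function $\phi\colon\R\to\R$, whose only critical points are $0$ and $\pm3/2$, such that
$$\phi(0)=\tfrac23,\qquad \phi(1)=\phi(2)=1,\qquad \phi(3)=0,$$
and
\begin{equation}\label{eq:phi}
\phi=1+\phi\circ\ell_\pm\quad\text{near }\partial J_\pm .
\end{equation}
Put $s_1=t-1+\phi(v)$ and $s_2=\phi(u)-t$, and let
$$W_0=\{(u,v,t)\in I\times I\times[0,1] : s_1\geq0,\ s_2\geq 0\}.$$
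The slice of $W_0$ at height $t$ is one rectangle for $1/3\leq t\leq 2/3$, and two rectangles otherwise. So $W_0$ is a box with two legs above and two below, and in particular it is a topological ball. Its top is $(J_-\cup J_+)\times I$ and its bottom is $I\times(J_-\cup J_+)$. Glue the top to the bottom by the maps
$$f_\pm\colon J_\pm\times I\longrightarrow I\times J_\pm,\qquad f_\pm(u,v)=\big(\ell_\pm(u),\ell_\pm^{-1}(v)\big).$$
The result is an orientable handlebody $W$ of genus two, in which the glued rectangles $R_\pm$ are meridian discs.

The maps $f_\pm$ preserve the metric $du\,dv$ and its time-orientation. Hence $du\,dv$ is a transversely time-oriented Lorentzian metric for the orbits of $\partial_t$ in $W$. The return map to $R_-\cup R_+$ is the affine horseshoe defined by $f_\pm$. The orbits which never leave $W$ form a suspension of the full shift, contained in the interior. The orbits which leave in both directions fill an open dense set.

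By \eqref{eq:phi}, each $s_i$ is a well-defined smooth function near its zero set, also across $R_\pm$. We have $\partial_ts_1=1$ and $\partial_ts_2=-1$, so orbits enter $W$ transversely through the face $s_1=0$ and leave transversely through the face $s_2=0$. On the intersection $\Sigma$ of the faces we have $\phi(u)+\phi(v)=1$ and $0\leq\phi(u),\phi(v)\leq1$. Since $2\phi(0)\neq1$, the derivatives $\phi'(u)$ and $\phi'(v)$ do not both vanish there. Thus $W$ is a manifold with corners along the closed $1$-manifold $\Sigma$. For small $\epsilon>0$, $\Sigma$ has a neighborhood
$$V=\Sigma\times\{s_1,s_2\geq0,\ s_1+s_2<\epsilon\}$$
in which the orbits are the segments $s_1+s_2=\mathrm{const}$.

Let $N$ be the double of $W\setminus V$ along the two faces, with the smooth structure given by collars along the orbits. The orbits and the transverse metrics of the two copies fit together. Orienting the orbits of the second copy backwards, we obtain a Lorentzian flow. Every orbit which crosses $W\setminus V$ doubles to a closed leaf, and (i) and (ii) follow.

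It remains to identify $N$. We may argue up to homeomorphism, as $N$ has dimension $3$. It is the exterior of the link $\Sigma$ in the full double $2W$ of the handlebody. The discs $R_\pm$ double to spheres $S_\pm$, which cut $2W$ into a $3$-sphere with four holes. Now consider
$$c_\pm=\{(u,v,t)\in\Sigma : u,v\in\pm[2,3]\}.$$
This is an arc from $(\pm3,\pm2,0)$ to $(\pm2,\pm3,1)$, whose endpoints are identified by $f_\pm$. So $c_\pm$ is a component of $\Sigma$ which crosses $S_\pm$ exactly once and misses $S_\mp$. A regular neighborhood of $S_\pm\cup c_\pm$ is therefore a punctured $\Sp^1\times\Sp^2$, with $c_\pm$ as a circle factor. The complement of these two neighborhoods is a $3$-sphere with two holes. It follows that the exterior of $c_-\cup c_+$ is the connected sum of two solid tori, which is the exterior of a small unknot in $\Sp^1\times D^2$. Removing tubes around the other components of $\Sigma$ gives $N$.
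\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Start with a balanced flow of codimension $q$ given by Theorem \ref{teo:balanced}, and let $Y=\T^{q-2}$. Endow $Y\times N$ with the flow of Lemma \ref{lem:horseshoe} on the second factor, and with the transverse metric $du\,dv+g_Y$. It is a block: along the boundary, a timelike field orthogonal to $Y$ is linearly homotopic to a coordinate field of the torus $Y$.

Embed $Y\times D^2$ in a small ball in the base of some piece. In the situation of Theorem \ref{thmB}(i), choose the ball so that its preimage lies in the given neighborhood. Deleting the interior of $Y\times D^2$ leaves the base connected and does not change its Euler characteristic. We refill the preimage $Y\times\Sp^1\times D^2$ as follows.

By Lemma \ref{lem:horseshoe}, the solid torus $\Sp^1\times D^2$ is the union of a boundary collar $\T^2\times[0,1]$, a copy of $N$, and finitely many solid tori. The flow is already prescribed on the boundary tori of all these parts. On each of them it is a circle fibration, which we may take to be linear after an isotopy. On the collar, and on each solid torus, choose angular coordinates $(\theta,\varphi)$ such that $\partial_\theta$ is not tangent to the prescribed leaves; on a solid torus this is a choice of longitude. The prescribed flows then have rational slopes. Since $\chi(Y)=0$, Proposition \ref{prop:fill} for $\hY=Y\times\Sp^1$ extends them to balanced flows on the products of $Y$ with the collar and with the solid tori.

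We obtain a balanced flow containing the block $Y\times N$, and it is Lorentzian by Proposition \ref{prop:glue}. Closed leaves fill an open dense set by Remark \ref{rmk:misner} and Lemma \ref{lem:horseshoe}(i). Each $\{y\}\times N$ contains a suspension of the full shift. Hence every parametrization of the flow has positive topological entropy. A leaf which is dense in that suspension has a closure locally homeomorphic to the product of a Cantor set and an interval. Leaf closures of Riemannian foliations on closed manifolds are submanifolds \cite{molino}, so the flow is not Riemannian.
\end{proof}

\begin{remark}
The circle action cannot simply be omitted from Theorem \ref{thmB}(ii). The curvature forms of the transverse Levi-Civita connection are basic, so all Pontryagin numbers of a closed oriented manifold with a Lorentzian flow vanish. On the other hand, $\CP^4\#\overline{\mathbb{HP}^2}\#\,3(\Sp^3\times\Sp^5)$ has $p_1^2\neq0$, and it has two independent vector fields because its Euler characteristic and signature vanish (see \cite{thomas}).

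Several questions are left open. We do not know whether Theorem \ref{thmB}(ii) holds in dimensions $5$ and $7$, nor whether a sphere can carry a Lorentzian foliation whose leaves have dimension greater than one.
\end{remark}

\end{document}
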